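# A Short Proof of the Folk Theorem for Simulation-Based Program Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a program game, every player hands her decision to a program that can read the programs of the others. Cooper, Oesterheld and Conitzer (2025) showed that, given shared randomness, programs that only simulate one another can sustain any feasible and strictly individually rational payoffs. Their proof introduces a new kind of repeated game and translates arbitrary programs into policies for it. We give a short, self-contained proof that needs neither step. We sample the shared randomness starting from the innermost simulation. The first step at which a deviator misbehaves is then independent of the step that counts for payoffs, and the equilibrium condition becomes a single inequality. The proof gives an explicit range for the grounding probability $\epsilon$. It also covers additively separable games without shared randomness.

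## 1 Introduction

Suppose that each player of a game writes a program to act for her, and that the programs see one another's source code before they act (Howard 1988; Tennenholtz 2004). A program can then make its cooperation conditional on its opponents. One way to do so is to compare source code, but then even a harmless rewrite is punished. Oesterheld (2019) proposed running the opponent and reacting to what it does, while skipping the simulation with a small probability $\epsilon$ so that the recursion ends.

Cooper, Oesterheld and Conitzer (2025), henceforth COC, extended this idea to any number of players. Their *correlated $\epsilon$Grounded$\pi$Bots* use a shared random sequence to decide how deep the simulations go. The central positive result of COC, their Corollary 1, is a folk theorem for these programs. The following game shows what such a theorem has to deliver.

**Example 1.** Three players each choose to Work or Shirk. A worker receives $0$. A shirker receives $1$ if somebody works and $1/2$ if nobody does. Shirking is strictly dominant, and each player's minimax utility is $1/2$. Choosing a single worker uniformly at random would give everyone $2/3$.

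To sustain these payoffs, the programs must share out the work in exactly the right proportions. They must also deter a worker who receives less than her minimax utility whenever it is her turn. Her program may be arbitrary. It may randomise privately, run simulations of its own, or inspect parts of the shared sequence that the others ignore.

COC handle such programs in four stages:

1. They prove a general halting criterion.
2. They define repeated games with correlating signals and screened actions. They prove a folk theorem for these games, quoting a lemma of Fudenberg and Maskin (1991).
3. They associate two repeated-game policies with each program, using conditional expectations.
4. They show that the resulting histories and payoffs agree in distribution with those of the program game.

**Contributions.** We prove the same theorem directly, for the same programs and against the same deviations (Section 3).

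The main idea is to change the order of sampling. We first draw an infinite *ladder* of shared sequences, each of which extends the previous one by a single entry at the front. We then choose, independently, which rung is the real input. Once the ladder is fixed, any deviating program, however complicated, is summarised by one number: the first rung on which it misbehaves. We compare the deviator's payoff with her target payoff separately for each value of that number.

We also replace the quoted lemma by a pigeonhole argument. With utilities in $[0,1]$, this shows that any $\epsilon\le\gamma/(n+2)$ works, where $n$ is the number of players and $\gamma$ is the smallest margin above a minimax utility. Finally, we deduce COC's folk theorem for additively separable games without shared randomness (Section 4). The proofs are in Appendix A and use no result from COC or from the theory of repeated games.

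## 2 Background and Preliminaries

**Normal-form games.** A game has players $1,\dots,n$, finite action sets $\mathcal A_i$, and utilities $u_i$ on $\mathcal A=\prod_i\mathcal A_i$. We extend $u_i$ linearly to distributions and identify an action profile with the point mass on it. Rescaling utilities does not affect equilibria, so we assume throughout that $0\le u_i\le1$.

Player $i$'s *minimax utility* is
$$m_i=\min_{s_{-i}\in\prod_{j\ne i}\Delta(\mathcal A_j)}\ \max_{a_i\in\mathcal A_i}u_i(a_i,s_{-i}).$$
Fix a minimiser $(s^i_j)_{j\ne i}$ for each $i$. A payoff vector $v$ is *feasible with correlation* if $v=u(\mu)$ for some $\mu\in\Delta(\mathcal A)$. It is *strictly individually rational* if $v_i>m_i$ for every $i$.

**Program games.** We use COC's model. In the *correlated program game*, player $i$ submits a deterministic program $p_i$, which knows its own code. Her action is the output
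$$\mathit{apply}(p_i,(p_{-i},r,x^i)).$$
Here $p_{-i}$ lists the other programs, $r=(r_0,r_1,\dots)$ is a *shared sequence*, and $x^i$ is her *private sequence*. All entries of $r,x^1,\dots,x^n$ are independent and uniform on $[0,1]$.

A profile of programs is a *program equilibrium* if it halts almost surely and no player can raise her expected utility by switching to another program with which the profile still halts almost surely.

Like COC, we idealise computation with real numbers. Programs may hold finitely many real constants, and may compare and do arithmetic exactly. Some such convention is needed even to state the theorem, since there can be uncountably many target payoffs.

## 3 Correlated Program Games

### The algorithm

A *screened call* $\mathit{apply}^*(p_i,(p_{-i},r,x))$ runs $p_i$ just as $\mathit{apply}$ does, and halts whenever that run halts. It returns a special symbol $R_i$ if the run reads $x$ anywhere outside a nested screened call. Otherwise it returns the action of $p_i$. Handing $x$ to a further call as that call's private sequence does not count as reading it, and every other use does.

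The next lemma says that screening does what it was designed to do. COC make the same observation.

**Lemma 1.** *For fixed programs and fixed $r$, the call $\mathit{apply}^*(p_i,(p_{-i},r,x))$ has the same value for every $x$ on which it halts.*

*Proof.* See Appendix A.1.

COC's programs have two parameters, a number $\epsilon>0$ and a *policy* $\pi_i$.

> **Algorithm 1: the correlated $\epsilon$Grounded$\pi_i$Bot (COC).** On input $(p_{-i},r,x)$:
>
> 1. Let $T$ be the least index with $r_T<\epsilon$.
> 2. For $s=1,\dots,T$ and each player $k$, set $a_k^s=\mathit{apply}^*\big(p_k,(p_{-k},(r_m)_{m\ge T+1-s},x)\big)$.
> 3. Return $\pi_i(a^1,\dots,a^T;r_0,x_0)$.

We call these programs *bots*, and we call $(a^1,\dots,a^T)$ the *history* that the bot sees. In step 3, $x_0$ is read only if the policy uses it.

### A schedule of action profiles

A policy is not shown the shared entries $r_1,\dots,r_T$, so it cannot use them to check the outcomes of earlier lotteries. We therefore implement the target distribution by a fixed schedule of action profiles. The schedule must leave every player enough to lose at every step.

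**Lemma 2.** *Let $\mu\in\Delta(\mathcal A)$ have a support of size $K$, and let $0<\epsilon<1/K$. There are profiles $\alpha^1,\alpha^2,\ldots\in\mathcal A$ and distributions $\mu^1=\mu,\mu^2,\ldots$ such that, for all $t$,*
$$\mu^t=\epsilon\,\alpha^t+(1-\epsilon)\,\mu^{t+1}\qquad\text{and}\qquad \mu^t\ge(1-K\epsilon)\,\mu\ \text{ pointwise}.$$

*Proof.* See Appendix A.1.

Think of $\mu^t$ as what is still owed at step $t$. We hold $(1-K\epsilon)\mu$ in reserve and pay for each step out of the surplus.

### Sampling from the innermost simulation

Let $\rho^1$ be an i.i.d. uniform sequence conditioned on its first entry being less than $\epsilon$. Obtain $\rho^{t+1}$ by placing a fresh, independent $U[\epsilon,1]$ number in front of $\rho^t$. We call $(\rho^1,\rho^2,\dots)$ the *ladder*. Let $N$ be independent of the ladder, with
$$\mathbb P(N=t)=w_t:=\epsilon(1-\epsilon)^{t-1},\qquad t\ge1.$$

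**Lemma 3.** *The sequence $\rho^N$ is i.i.d. uniform on $[0,1]$. A bot with shared input $\rho^t$ has $T=t-1$, and it obtains $a^s$ by screened calls with shared input $\rho^s$.*

*Proof.* See Appendix A.1.

We may therefore take $r=\rho^N$. A program run on $\rho^s$ receives the same shared input whether $N=s$ or it is being simulated from a higher rung. Fixing the ladder thus fixes every program's screened output on every rung, while $N$ remains geometric.

### The folk theorem

**Theorem 1** (COC, Corollary 1, with an explicit $\epsilon$)**.** *Let $v=u(\mu)$ be feasible with correlation and strictly individually rational. Let $K$ be the size of the support of $\mu$, and let $\gamma=\min_i(v_i-m_i)$. For every $\epsilon$ with*
$$0<\epsilon\le\frac{\gamma}{K+1},$$
*there is a program equilibrium with payoffs $v$ that consists of correlated $\epsilon$Grounded$\pi$Bots with this common $\epsilon$.*

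*Proof.* See Appendix A.1.

By Carathéodory's theorem we can choose $\mu$ with $K\le n+1$, so $\epsilon\le\gamma/(n+2)$ always suffices.

The bots follow the schedule and hold the first player who leaves it to her minimax utility. Suppose that player $i$ first leaves it on rung $\tau$. If $N<\tau$, her payoff is unchanged. Given $N\ge\tau$, she escapes punishment with probability only $\epsilon$, so she expects at most $\epsilon+m_i$. Following the schedule would have given her at least $v_i-K\epsilon$, which is no smaller.

**Example 2.** In Example 1 we have $K=3$ and $\gamma=1/6$, so we may take $\epsilon=1/24$. The construction in Lemma 2 assigns the work to players $1,2,3,3,2,1,\dots$. From any step onwards, the schedule is worth at least $\frac78\cdot\frac23=\frac{28}{48}$ to each player. Leaving it at that step is worth at most $\frac1{24}+\frac{23}{24}\cdot\frac12=\frac{25}{48}$.

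## 4 Simulation without Shared Randomness

In the *uncorrelated program game*, each program receives just one random sequence, and these sequences are independent across players. An *uncorrelated $\epsilon$Grounded$\pi$Bot* runs Algorithm 1 on its own sequence, with no $x$ and with $\mathit{apply}$ in place of $\mathit{apply}^*$. Its policy may also read $r_0,\dots,r_T$, which we will not need.

COC show that the folk theorem fails in general in this setting. It survives when utilities are *additively separable*, meaning that $u_i(a)=\sum_j u_{ij}(a_j)$ for some functions $u_{ij}$.

**Corollary 1** (COC, Theorem 7)**.** *If utilities are additively separable, then Theorem 1 also holds for uncorrelated $\epsilon$Grounded$\pi$Bots in the uncorrelated program game.*

*Proof.* See Appendix A.2.

## 5 Related Work

The closest work is COC, to whom the model, the algorithm, the theorem and the use of grim-trigger policies are all due. Two parts of their paper anticipate our argument. First, their lemma on screened histories observes that the law of the first $t$ simulated steps does not depend on $T$, given $T\ge t$. The ladder strengthens this equality of laws to a coupling, which is what lets us dispense with the associated policies. Second, their appendix checks one example, the game between three pirates, by a direct calculation with the time of first deviation. In that example the target is a single action profile and the punishment is pure. We know of no earlier direct proof of the general theorem.

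Kovařík, Oesterheld and Conitzer (2024) give the players an external device for recursive joint simulation. They show that its levels, read from the deepest one outwards, form a repeated game, and we read the simulations in the same order. DiGiovanni and Clifton (2023) use correlated termination for many-player simulation, with a randomisation device that tracks the depth of the call stack. Both papers assume a device that our model lacks. Proof-based programs offer a different route to robust cooperation (Barasz et al. 2014; Critch 2019; Duclaux et al. 2026).

Lemma 2 is a variant of known results. Sorin (1986) represented feasible payoffs by deterministic sequences of action profiles. Fudenberg and Maskin (1991, Lemma 2) showed that all continuation payoffs can also be kept near the target. We need only a lower bound on them, which we get by applying Sorin's greedy step to the surplus above a reserve. This is a self-generation argument in the style of Abreu, Pearce and Stacchetti (1990). Xiao, Park and van der Schaar (2011) use a related recursion.

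## 6 Conclusion

The folk theorem for correlated $\epsilon$Grounded$\pi$Bots follows from one change in the order of sampling and one pigeonhole argument. After conditioning on the ladder, an arbitrary deviating program matters only through the first rung on which it leaves the schedule.

COC's longer route also gives results of independent interest, including halting for bots with different values of $\epsilon$ and a payoff correspondence for arbitrary policies. We have shown that the folk theorem does not need these results. We have not reproved them, nor COC's limitations on equilibria without shared randomness.

## References

Abreu, D.; Pearce, D.; and Stacchetti, E. 1990. Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica* 58(5): 1041–1063.

Barasz, M.; Christiano, P.; Fallenstein, B.; Herreshoff, M.; LaVictoire, P.; and Yudkowsky, E. 2014. Robust cooperation in the prisoner's dilemma: Program equilibrium via provability logic. arXiv:1401.5577.

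Cooper, E.; Oesterheld, C.; and Conitzer, V. 2025. Characterising simulation-based program equilibria. In *AAAI 2025*. arXiv:2412.14570. Result numbers refer to the arXiv version.

Critch, A. 2019. A parametric, resource-bounded generalization of Löb's theorem, and a robust cooperation criterion for open-source game theory. *Journal of Symbolic Logic* 84(4): 1368–1381.

DiGiovanni, A.; and Clifton, J. 2023. Commitment games with conditional information disclosure. In *AAAI 2023*. arXiv:2204.03484.

Duclaux, C.; Formenti, R.; Cobben, P.; Zhang, T. J.; Schölkopf, B.; and Jin, Z. 2026. Formalization, transparency, and collusion in open-source game theory. arXiv:2611.33193.

Fudenberg, D.; and Maskin, E. 1991. On the dispensability of public randomization in discounted repeated games. *Journal of Economic Theory* 53: 428–438.

Howard, J. V. 1988. Cooperation in the prisoner's dilemma. *Theory and Decision* 24(3): 203–213.

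Kovařík, V.; Oesterheld, C.; and Conitzer, V. 2024. Recursive joint simulation in games. arXiv:2402.08128.

Oesterheld, C. 2019. Robust program equilibrium. *Theory and Decision* 86(1): 143–159.

Sorin, S. 1986. On repeated games with complete information. *Mathematics of Operations Research* 11(1): 147–160.

Tennenholtz, M. 2004. Program equilibrium. *Games and Economic Behavior* 49(2): 363–373.

Xiao, Y.; Park, J.; and van der Schaar, M. 2011. Repeated games with intervention: Theory and applications in communications. arXiv:1111.2456.

## A Proofs

### A.1 Proofs for Section 3

**Proof of Lemma 1.** Compare two halting runs, on $x$ and on $x'$, by induction on the nesting depth of screened calls in the first run. The runs take the same steps until the private sequence is read outside a nested screened call. Indeed, the nested screened calls made up to that point differ at most in their private sequences, so they return equal values by induction. Hence either both runs reach such a read and return $R_i$, or neither does and they return the same action. ∎

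**Proof of Lemma 2.** We construct the $\mu^t$ inductively, on the support of $\mu$. Suppose that $\mu^t\ge(1-K\epsilon)\mu$, as holds for $t=1$. The surplus $\mu^t-(1-K\epsilon)\mu$ has total mass $K\epsilon$ on $K$ points. Let $\alpha^t$ be a point of largest surplus, with ties broken in a fixed order. The surplus there is at least $\epsilon$, so
$$\mu^t-\epsilon\alpha^t\ge(1-K\epsilon)\mu\ge0.$$
Thus $\mu^{t+1}:=(\mu^t-\epsilon\alpha^t)/(1-\epsilon)$ is a distribution, and it is at least $(1-K\epsilon)\mu$. ∎

**Proof of Lemma 3.** An i.i.d. uniform sequence has $T=t-1$ with probability $w_t$. Given this event, its entries are independent. The first $t-1$ are uniform on $[\epsilon,1]$, the next is uniform on $[0,\epsilon)$, and the rest are uniform on $[0,1]$. This is the law of $\rho^t$, which proves the first claim. For the second, $\rho^t$ has $T=t-1$ by construction, and deleting its first $T+1-s=t-s$ entries leaves $\rho^s$. ∎

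**Proof of Theorem 1.** Since $\gamma\le1$, we have $\epsilon<1/K$. Take the schedule from Lemma 2. Iterating its recursion gives, for every $\tau\ge1$,
$$v_i=\sum_{t<\tau}w_t\,u_i(\alpha^t)+(1-\epsilon)^{\tau-1}u_i(\mu^\tau).\tag{1}$$
Letting $\tau\to\infty$ gives $v_i=\sum_t w_t\,u_i(\alpha^t)$. Since $0\le u_i\le 1$, Lemma 2 and the choice of $\epsilon$ also give
$$u_i(\mu^\tau)\ \ge\ (1-K\epsilon)v_i\ \ge\ v_i-K\epsilon\ \ge\ \epsilon+m_i.\tag{2}$$

*The policies.* On the history $(\alpha^1,\dots,\alpha^{t-1})$, the policy $\pi_j$ returns $\alpha_j^t$ without reading $x_0$. On any other history, it finds the earliest step that differs from the schedule, and the least player $k$ whose entry differs at that step. The symbol $R_k$ counts as a difference. It then uses $x_0$ to draw an action from $s_j^k$, or returns a fixed action if $k=j$. These policies are computable from the constants $\epsilon$, $\mu$ and $(s^k_j)$.

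By Lemma 3, we may take the shared sequence to be $\rho^N$. The ladder, $N$ and the private sequences are mutually independent.

*No deviation.* Suppose all players submit these bots. By induction on $t$, bot $j$ halts on $\rho^t$, sees the history $(\alpha^1,\dots,\alpha^{t-1})$, and has both output and screened output equal to $\alpha_j^t$. So the profile halts almost surely, and its payoffs are $\sum_t w_t\,u(\alpha^t)=v$.

*A deviation.* Let player $i$ switch to any program with which the profile still halts almost surely. Every value of $N$ has positive probability. Hence, for almost every ladder, each program halts on every rung for almost every private sequence. Fix such a ladder.

By Lemma 1, the programs have a profile $b^t$ of screened outputs on $\rho^t$ that does not depend on the private sequences. By Lemma 3, every bot run on $\rho^t$ sees the history $(b^1,\dots,b^{t-1})$.

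Let $\tau$ be the least $t$ with $b^t\ne\alpha^t$, or $\infty$ if there is none. On any rung $t\le\tau$ the history is on schedule, so each $j\ne i$ plays $\alpha_j^t$ and has $b_j^t=\alpha_j^t$. In particular, if $\tau$ is finite then $b^\tau$ differs from $\alpha^\tau$ only in player $i$'s entry. Now condition also on $N=t$.

- If $t<\tau$, then $b_i^t=\alpha_i^t$ is an action rather than $R_i$, so player $i$ plays it. She receives $u_i(\alpha^t)$.
- If $t=\tau$, she receives at most $1$.
- If $t>\tau$, each $j\ne i$ draws from $s_j^i$ using $x_0^j$, while her own action is a function of $x^i$. These actions are independent, so she expects at most $m_i$.

The fixed ladder determines $\tau$, and $N$ is independent of the ladder. So her expected utility given the ladder is $v_i$ if $\tau=\infty$. Otherwise it is at most
$$\sum_{t<\tau}w_t\,u_i(\alpha^t)+(1-\epsilon)^{\tau-1}\big(\epsilon+(1-\epsilon)m_i\big),$$
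which is at most $v_i$ by (1) and (2). Averaging over ladders shows that the deviation is not profitable. ∎

### A.2 Proof for Section 4

**Proof of Corollary 1.** By separability, we may take $s_j^i$ to be a pure action minimising $u_{ij}$. The policies above then never use $x_0$.

Consider first the game in which all programs receive one common sequence and no private sequence. The proof of Theorem 1 applies to this game unchanged, with $\mathit{apply}$ in place of $\mathit{apply}^*$.

Now replace the common sequence by independent copies. For any profile of programs, this changes neither whether each program halts almost surely nor the distribution of its action. Additively separable payoffs depend only on these individual distributions. So the bots remain an equilibrium with payoffs $v$. ∎
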